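\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Computing the rank of a generic partitioned matrix with $2\times 2$ submatrices by matching pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rank of a symbolic matrix $A=(A_{\alpha\beta}x_{\alpha\beta})$ made of $\mu\times\nu$ blocks, where the $A_{\alpha\beta}$ are $2\times2$ matrices over a field $\F$ and the $x_{\alpha\beta}$ are distinct variables. Hirai and Iwamasa computed this rank by a combinatorial algorithm in $O((\mu\nu)^2\min\{\mu,\nu\})$ time. Their augmentation step requires a long case analysis.

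We give a short and self-contained proof of their theorem, with the better bound $O(\mu\nu\min\{\mu,\nu\})$. Choosing one line in each row block and each column block singles out one or two entries of every nonzero block, its pivots. Our algorithm keeps an ordinary bipartite matching of pivots, adjusts the lines while it grows an alternating forest, and augments by exchanging along a path. It works over every field, uses no blow-up or field extension, and has polynomial bit-complexity over $\Q$. It also finds a $0/1$ substitution of maximum rank and reproves the minimax theorem of Iwata and Murota.
\end{abstract}

\section{Introduction}\label{sec:intro}

If the nonzero entries of a matrix are distinct variables, then its rank is the matching number of the bipartite graph formed by these entries, and it can be found by augmenting paths. \emph{Edmonds' problem}~\cite{Edmonds} asks for the rank of a general matrix whose entries are linear forms in variables. No deterministic polynomial-time algorithm is known for it.

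This paper concerns the case in which each variable multiplies a $2\times2$ block:
\begin{equation}\label{eq:A}
A=\begin{pmatrix}
A_{11}x_{11}&\cdots&A_{1\nu}x_{1\nu}\\
\vdots&\ddots&\vdots\\
A_{\mu1}x_{\mu1}&\cdots&A_{\mu\nu}x_{\mu\nu}
\end{pmatrix},
\qquad A_{\alpha\beta}\in\F^{2\times2}.
\end{equation}
Here $\F$ is any field, and the rank is taken over the field of rational functions in the $x_{\alpha\beta}$. Iwata and Murota~\cite{IM} proved a minimax theorem for these \emph{$(2\times2)$-type generic partitioned matrices}. Hirai and Iwamasa~\cite[Theorem~1.1]{HI} gave a combinatorial algorithm that computes the rank in $O((\mu\nu)^2\min\{\mu,\nu\})$ time. We prove their theorem in the following stronger form, counting a field operation as one step.

\begin{thm}\label{thm:main}
The rank of a matrix of the form~\eqref{eq:A} can be computed by a combinatorial algorithm in $O(\mu\nu\min\{\mu,\nu\})$ time. The algorithm also finds values $x_{\alpha\beta}\in\{0,1\}$ that attain this rank.
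\end{thm}

The word ``combinatorial'' has the same meaning as in~\cite{HI}. The algorithm searches for augmenting paths, and all of its algebra takes place in $\F^2$. It neither enlarges the matrix nor extends the field, and over $\Q$ its numbers stay of polynomial size without any extra step.

The simplification comes from a weaker notion of matching. In~\cite{HI}, a matching comes with \emph{two} lines for each row block and column block, and these lines must diagonalize every block in the matching. An augmenting walk can return to a part of the matching that it has already met. Restoring the diagonal form then takes repeated rewriting of the walk, and this occupies about half of that paper. We keep \emph{one} line for each row block and column block, and use only the first nonzero antidiagonal of each block. A matching among these entries already bounds the rank from below, whatever the remaining entries are. It is therefore harmless for an augmenting path to meet a block twice, and augmentation becomes the usual exchange along the path. The one new operation in the search is a local change of a line, which we call a swap.

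\paragraph{Related work.}
The theorem of Iwata and Murota, together with a formula of Fortin and Reutenauer~\cite{FR}, shows that the rank of~\eqref{eq:A} equals its noncommutative rank. The general algorithms for the latter~\cite{GGOW,HH,IQS} thus apply, but they rely on operator scaling, geodesically convex optimization, or blow-ups. For a recent bound on the size of the blow-ups, see~\cite{I26}.

The closest works are~\cite{HI} and its weighted extension by Iwamasa~\cite{I24}, which runs in $O(\mu\nu\min\{\mu,\nu\}^2)$ time and also has a long augmentation procedure. The last section of~\cite{HI} announces the time bound of Theorem~\ref{thm:main} for a variant of the algorithm there. It omits the proof, which it describes as more complicated than the one given.

We use no result of these papers, but we borrow several ideas. From~\cite{HI} come the use of subgraphs of maximum degree two, the condition on cycles and the way to enforce it, the $0/1$ substitution, and the transport of a line along rank-$2$ edges. As in~\cite{HI}, the search is modeled on the Wong sequence~\cite{IKQS}. Bounding a rank from below by a matching of leading entries goes back to Meshulam~\cite{Meshulam}, and a related idea underlies Murota's combinatorial relaxation~\cite{Murota}. Our latent pivots play the role of exchange arcs in matroid intersection, to which the problem reduces when no block has rank two~\cite{Hirai}.

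\paragraph{Organization.}
Section~\ref{sec:matching} defines matchings of pivots and bounds the rank from both sides. Section~\ref{sec:path} defines augmenting paths and shows how to find one. Section~\ref{sec:augmentation} performs the augmentation. Section~\ref{sec:remarks} discusses the bit-complexity and the minimax theorem.

\section{Matching}\label{sec:matching}

\subsection{Notations}

Let $G$ be the bipartite graph with \emph{row vertices} $\alpha=1,\dots,\mu$, \emph{column vertices} $\beta=1,\dots,\nu$, and an edge $\alpha\beta$ for each nonzero block $A_{\alpha\beta}$. The letters $\gamma$ and $\delta$ stand for vertices of either kind. The \emph{rank} of an edge is that of its block.

Each vertex $\gamma$ has its own copy $W_\gamma$ of $\F^2$. A \emph{line} is a $1$-dimensional subspace. We put $A_{\beta\alpha}:=A_{\alpha\beta}^\top$ and regard $A_{\gamma\delta}$ as a bilinear form on $W_\gamma\times W_\delta$. For a subspace $Z\subseteq W_\delta$, let
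\[
Z^{\perp_{\gamma\delta}}:=\{w\in W_\gamma\mid A_{\gamma\delta}(w,Z)=\{0\}\}.
\]
For an edge set $I$, let $A_I$ be obtained from $A$ by setting the variables outside $I$ to $0$. Let $\tilde A_I$ be obtained from $A_I$ by setting the other variables to $1$. A change of basis in $W_\gamma$ affects none of the ranks of $A$, $A_I$, and $\tilde A_I$.

\subsection{Definition and rank bounds}

Let $L=(L_\gamma)$ be a choice of a line $L_\gamma\subseteq W_\gamma$ for every vertex. It defines the flags
\[
L^0_\gamma:=\{0\},\qquad L^1_\gamma:=L_\gamma,\qquad L^2_\gamma:=W_\gamma.
\]
We give each vertex $\gamma$ two \emph{nodes}, $\gamma^1$ and $\gamma^2$. A pair of nodes $\gamma^i\delta^j$ is a \emph{pivot} of the edge $\gamma\delta$ if $(i,j)$ is minimal, in the componentwise order, subject to
\[
A_{\gamma\delta}(L^i_\gamma,L^j_\delta)\neq\{0\}.
\]
The nodes and the pivots form a bipartite graph $G_L$.

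To see the pivots, take a basis of each $W_\gamma$ whose first vector lies in $L_\gamma$. The nodes then index the rows and columns of $A$. Every nonzero block has one of the forms
\begin{equation}\label{eq:forms}
\begin{pmatrix}\bullet&*\\ *&*\end{pmatrix},\quad
\begin{pmatrix}0&\bullet\\ \bullet&*\end{pmatrix},\quad
\begin{pmatrix}0&\bullet\\ 0&*\end{pmatrix},\quad
\begin{pmatrix}0&0\\ \bullet&*\end{pmatrix},\quad
\begin{pmatrix}0&0\\ 0&\bullet\end{pmatrix},
\end{equation}
where $\bullet$ is nonzero and $*$ is arbitrary, and the pivots are the positions marked $\bullet$. In particular:
\begin{description}
\item[\rm(P1)] The pivots of a block are its nonzero positions $(i,j)$ with the least value of $i+j$.
\item[\rm(P2)] If $\gamma\delta$ has rank $2$ and $A_{\gamma\delta}(L_\gamma,L_\delta)=\{0\}$, then its pivots are $\gamma^1\delta^2$ and $\gamma^2\delta^1$. We call such an edge \emph{aligned}. Every other edge has exactly one pivot.
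\end{description}

A \emph{matching} is a pair $(L,M)$ in which $M$ is a set of pairwise disjoint pivots of $G_L$. Its \emph{size} is $|M|$. A node is \emph{covered} if it belongs to a pivot in $M$, and the other node of that pivot is its \emph{mate}. The \emph{support} is the set of edges of $G$ that have a pivot in $M$. An edge is \emph{doubled} if it has two pivots in $M$. Since a vertex has only two nodes, each component of the support is a doubled edge, or a path or cycle without doubled edges.

The edges of a cycle fall into two alternate classes. We call $(L,M)$ \emph{reduced} if, for every cycle of the support, both classes contain a rank-$1$ edge.

\begin{thm}\label{thm:lower}
If $(L,M)$ is a reduced matching with support $I$, then $\rank\tilde A_I\ge|M|$.
\end{thm}

The corresponding upper bound is the easy half of the theorem of Iwata and Murota.

\begin{lem}\label{lem:upper}
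If subspaces $X_\alpha\subseteq W_\alpha$ and $Y_\beta\subseteq W_\beta$ satisfy $A_{\alpha\beta}(X_\alpha,Y_\beta)=\{0\}$ for all $\alpha,\beta$, then
\begin{equation}\label{eq:upper}
\rank A\le 2\mu+2\nu-\sum_\alpha\dim X_\alpha-\sum_\beta\dim Y_\beta.
\end{equation}
\end{lem}

Such subspaces are an \emph{optimality witness} for $(L,M)$ if the right-hand side of~\eqref{eq:upper} equals $|M|$. When a reduced matching with support $I$ has an optimality witness, we obtain
\begin{equation}\label{eq:sandwich}
|M|\le\rank\tilde A_I\le\rank A\le|M|.
\end{equation}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use the bases of~\eqref{eq:forms}, and let $D$ be the minor of $A_I$ whose rows and columns are the covered nodes. We show that $D$ is a nonzero multiple of a single monomial. It then stays nonzero when all its variables are set to $1$.

The nonzero terms in the expansion of $D$ correspond to the sets $N$ of nonzero positions of $A_I$ that form a perfect matching of the covered nodes. One such set is $M$. Let $n_e$ and $m_e$ count the members of $N$ and of $M$ in the block $e\in I$. The monomial of $N$ is $\prod_e x_e^{n_e}$.

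At every vertex, the $n_e$ and the $m_e$ have the same sum. This forces $n_e=m_e$ on doubled edges and, working inward from an end, on paths. On a cycle, either $n_e=m_e=1$ throughout, or $n_e$ is alternately $2$ and $0$. In the latter case $n_e=2$ for some rank-$1$ edge $e$, because $(L,M)$ is reduced. But $D$ has degree at most $\rank A_e=1$ in $x_e$, so this monomial does not occur in $D$. Thus $D$ is a scalar multiple of $\prod_e x_e^{m_e}$. It remains to show that only $N=M$ contributes to this monomial.

Suppose that $n_e=m_e$ for all $e$. The sum of $i+j$ over the members $\alpha^i\beta^j$ is the same for $N$ and $M$, since they cover the same nodes. By (P1), $N$ must consist of pivots. Let $J$ be the set of edges on which $N$ and $M$ differ. An edge $e\in J$ has one pivot in $M$ and another in $N$, so it is aligned. At either end of $e$, the node that $N$ uses on $e$ is covered in $M$ by a pivot of another edge, and that edge also lies in $J$. Hence a nonempty $J$ would contain a cycle of rank-$2$ edges, which a reduced matching does not have. Therefore $N=M$.
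\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Extend bases of $X_\alpha$ and $Y_\beta$ to bases of $W_\alpha$ and $W_\beta$. Then all nonzero entries of $A$ lie in the union of $2\mu-\sum_\alpha\dim X_\alpha$ rows and $2\nu-\sum_\beta\dim Y_\beta$ columns.
\end{proof}

\section{Augmenting path}\label{sec:path}

\subsection{Definition}

We first describe how a pivot moves when one line changes. A pivot $\gamma^i\delta^j$ is \emph{free at $\gamma$} if $A_{\gamma\delta}(W_\gamma,L^{j-1}_\delta)=\{0\}$. In that case
\[
K:=(L^j_\delta)^{\perp_{\gamma\delta}}
\]
is the kernel of a single nonzero linear form on $W_\gamma$. We call it the \emph{null line} of the pivot at $\gamma$.

\begin{lem}\label{lem:free}
\begin{enumerate}
\item[\rm(1)] A pivot fails to be free at $\gamma$ if and only if it is the pivot $\gamma^1\delta^2$ of an aligned edge.
\item[\rm(2)] Let $\gamma^i\delta^j$ be free at $\gamma$ with null line $K$, and keep $L_\delta$ fixed. For every choice of $L_\gamma$, including the present one, the pivot of $\gamma\delta$ at $\delta^j$ is $\gamma^2\delta^j$ if $L_\gamma=K$, and $\gamma^1\delta^j$ otherwise.
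\item[\rm(3)] For every $L$, the pivot of a rank-$1$ edge $\gamma\delta$ is free at $\gamma$ with null line $(W_\delta)^{\perp_{\gamma\delta}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is read off from~\eqref{eq:forms}. For (2), note that $A_{\gamma\delta}(L^h_\gamma,L^{j-1}_\delta)=\{0\}$ for all $h$, while $A_{\gamma\delta}(L^h_\gamma,L^j_\delta)\ne\{0\}$ exactly when $L^h_\gamma\not\subseteq K$. In (3), the pivot is free by (1), and its null line contains the line $(W_\delta)^{\perp_{\gamma\delta}}$.
\end{proof}

Let $(L,M)$ be a matching, $\alpha$ a row vertex, and $y$ a column node. The pair $y\alpha^2$ is a \emph{latent pivot} if there is a line $K$ such that
\begin{itemize}
\item $y\alpha^1$ is a pivot that is free at $\alpha$ with null line $K$, and
\item the pivot of $M$ at $\alpha^1$, if there is one, is free at $\alpha$ with a null line other than $K$.
\end{itemize}
Thus $y\alpha^2$ turns into a pivot when $L_\alpha$ is set to $K$.

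An \emph{augmenting path} is a sequence $y_0,z_0,y_1,z_1,\dots,y_m,z_m$ of distinct nodes, where the $y_t$ are column nodes and the $z_t$ are row nodes, such that
\begin{itemize}
\item $y_0$ and $z_m$ are uncovered, and $z_{t-1}y_t\in M$ for $1\le t\le m$, and
\item for $0\le t\le m$, either $y_tz_t$ is a pivot, or it is a latent pivot $y_t\alpha^2$ and $\alpha^1$ is not in the sequence.
\end{itemize}
Our algorithm alternates between the following two results, which are proved in Sections~\ref{subsec:finding} and~\ref{sec:augmentation}.

\begin{thm}\label{thm:search}
Given a reduced matching, we can find in $O(\mu\nu)$ time a reduced matching of the same size, together with an optimality witness or an augmenting path for it.
\end{thm}

\begin{thm}\label{thm:augment}
Given a matching $(L,M)$ and an augmenting path for it, we can find a reduced matching of size $|M|+1$ in $O(\mu+\nu)$ time.
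\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with coordinate lines and $M=\emptyset$. Since $|M|\le2\min\{\mu,\nu\}$, we reach an optimality witness after at most $2\min\{\mu,\nu\}$ augmentations. By~\eqref{eq:sandwich}, we then have $\rank A=\rank\tilde A_I=|M|$.
\end{proof}

\subsection{Swap}\label{subsec:swap}

Let $(L,M)$ be a reduced matching. Draw an \emph{arrow} $\gamma\to\delta$ whenever $M$ contains the pivot $\gamma^1\delta^2$ of an aligned edge. A vertex is a \emph{sink} if no arrow leaves it.

Let $\gamma$ be a sink. By Lemma~\ref{lem:free}(1), all pivots of $M$ at $\gamma$ are free at $\gamma$. By Lemma~\ref{lem:free}(2), the one at $\gamma^2$, if any, has null line $L_\gamma$, and the one at $\gamma^1$, if any, has a null line $K\neq L_\gamma$. If $\gamma^1$ is uncovered, let $K$ be a coordinate line other than $L_\gamma$. To \emph{swap} $\gamma$ is to set $L_\gamma\leftarrow K$ and to interchange $\gamma^1$ and $\gamma^2$ in the members of $M$. By Lemma~\ref{lem:free}(2), the result is again a matching. It has the same size and support, so it is reduced.

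\begin{lem}\label{lem:release}
Suppose that $\gamma_0$ is not on a doubled edge. Then the arrows starting from $\gamma_0$ form a path $\gamma_0\to\gamma_1\to\dots\to\gamma_k$, with $k\ge0$, that ends at a sink. We can swap $\gamma_k,\dots,\gamma_1$ in this order, and afterwards $\gamma_0$ is a sink.
\end{lem}

\begin{proof}
At most one arrow leaves a vertex, and at most one enters it. So the arrows lead either to a sink or back to $\gamma_0$. The second case would give a doubled edge at $\gamma_0$ or a cycle of rank-$2$ edges in the support, and both are excluded. Swapping $\gamma_{t+1}$ turns $\gamma_t^1\gamma_{t+1}^2\in M$ into $\gamma_t^1\gamma_{t+1}^1$, which makes $\gamma_t$ a sink.
\end{proof}

We refer to this sequence of swaps as \emph{releasing} $\gamma_0$.

\subsection{Finding an augmenting path}\label{subsec:finding}

We now prove Theorem~\ref{thm:search}. The procedure is the usual alternating search in $G_L$, with one restriction. To make the reached nodes describe subspaces, we insist that the two nodes of a vertex be reached in a prescribed order. When the search meets them in the wrong order, we change lines.

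\subsubsection{Labeling procedure}

Call the nodes $\beta^1$ and $\alpha^2$ \emph{early}, and the nodes $\beta^2$ and $\alpha^1$ \emph{late}. We grow a set $R$ of reached nodes, initially empty, such that
\begin{equation}\label{eq:order}
\text{if the late node of a vertex is in $R$, then so is its early node.}
\end{equation}
A vertex is \emph{fresh} if neither of its nodes is in $R$. A node outside $R$ is a \emph{candidate} if it is
\begin{itemize}
\item an uncovered column node,
\item a column node whose mate is in $R$, or
\item a row node joined by a pivot to a node in $R$.
\end{itemize}
In the last two cases, one such node in $R$ is recorded as its \emph{parent} when the candidate is added to $R$. A candidate is \emph{blocked} if it is the late node of a fresh vertex.

\begin{lem}\label{lem:blocked}
Suppose that every candidate is blocked.
\begin{enumerate}
\item[\rm(1)] No arrow goes from a fresh vertex to a vertex that is not fresh.
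\item[\rm(2)] If $\beta^2$ is a candidate, then the column vertex $\beta$ is not on a doubled edge.
\item[\rm(3)] If $\alpha$ is a fresh row vertex, then every pivot $\alpha^1\beta^j$ with $\beta^j\in R$ is free at $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
By assumption, no early node is a candidate. Let $\alpha\beta$ be an aligned edge. Its pivot $\alpha^2\beta^1$ joins two early nodes. By~\eqref{eq:order}, if $\alpha$ is fresh, then so is $\beta$, since otherwise $\alpha^2$ would be a candidate. This proves (1) for arrows $\alpha\to\beta$, and it proves (3) by Lemma~\ref{lem:free}(1).

For an arrow $\beta\to\alpha$ we have $\alpha^2\beta^1\in M$. If $\beta$ is fresh, then so is $\alpha$, since otherwise $\beta^1$ would be a candidate. This completes (1). Finally, if $\alpha\beta$ is doubled and $\beta$ is fresh, then $\alpha$ is fresh by (1). The mate of $\beta^2$ is then outside $R$, which gives (2).
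\end{proof}

The procedure repeats the following until it stops.

\begin{description}
\item[\rm Step 1.] If $R$ contains an uncovered row node, or if there is no candidate, stop.
\item[\rm Step 2.] If some candidate is not blocked, add it to $R$ and return to Step~1.
\item[\rm Step 3.] Otherwise choose a candidate, apply the appropriate case below, and return to Step~1.
\end{description}
The chosen candidate is $\beta^2$ or $\alpha^1$ for a fresh vertex. In the latter case, choose a pivot $y\alpha^1$ with $y\in R$. It is free at $\alpha$ by Lemma~\ref{lem:blocked}(3). Let $K$ be its null line.

\begin{description}
\item[\rm(A)] \emph{The candidate is $\beta^2$.} Release $\beta$, which is possible by Lemma~\ref{lem:blocked}(2), and swap $\beta$. Now $\beta^1$ is a candidate. Add it to $R$.

\item[\rm(B)] \emph{The candidate is $\alpha^1$, and $\alpha$ is on a doubled edge $\alpha\delta$.} Set $L_\alpha\leftarrow K$ and $L_\delta\leftarrow K^{\perp_{\delta\alpha}}$. The edge $\alpha\delta$ is still aligned, so $(L,M)$ is still a matching. Now $y\alpha^2$ is a pivot. Add $\alpha^2$ to $R$ with parent $y$.

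\item[\rm(C)] \emph{The candidate is $\alpha^1$, and $\alpha$ is not on a doubled edge.} Release $\alpha$.
\begin{description}
\item[\rm(C1)] If $M$ has a pivot at $\alpha^1$ whose null line at $\alpha$ is $K$, swap $\alpha$. Now $L_\alpha=K$, so $y\alpha^2$ is a pivot. Add $\alpha^2$ to $R$ with parent $y$.
\item[\rm(C2)] Otherwise $y\alpha^2$ is a latent pivot, because $\alpha$ is a sink. Add both $\alpha^1$ and $\alpha^2$ to $R$, each with parent $y$.
\end{description}
\end{description}

By Lemma~\ref{lem:blocked}(1), Step~3 changes lines and interchanges nodes \emph{only at fresh vertices}. In particular, the line at the vertex of $y$ does not change, so the claims about $y\alpha^2$ follow from Lemma~\ref{lem:free}(2). It also follows that pivots between nodes of $R$ remain pivots, that mates within $R$ remain mates, and that uncovered nodes of $R$ remain uncovered. Every iteration enlarges $R$, preserves~\eqref{eq:order}, and keeps the size and support of the matching.

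\begin{lem}\label{lem:witness}
If the procedure stops and $R$ contains no uncovered row node, then $R$ yields an optimality witness.
\end{lem}

\begin{proof}
In this case there is no candidate. Let $r(\gamma)$ be the number of nodes of $\gamma$ in $R$, and put
\[
X_\alpha:=L_\alpha^{2-r(\alpha)},\qquad Y_\beta:=L_\beta^{r(\beta)}.
\]
If $A_{\alpha\beta}(X_\alpha,Y_\beta)\ne\{0\}$, then there is a pivot $\alpha^i\beta^j$ with $i\le2-r(\alpha)$ and $j\le r(\beta)$. By~\eqref{eq:order}, $\alpha^i\notin R$ and $\beta^j\in R$. This makes $\alpha^i$ a candidate, a contradiction.

The column nodes in $R$ are exactly the $2\nu-|M|$ uncovered column nodes and the mates of the row nodes in $R$. Hence $\sum_\beta r(\beta)=2\nu-|M|+\sum_\alpha r(\alpha)$. The right-hand side of~\eqref{eq:upper} is $2\nu+\sum_\alpha r(\alpha)-\sum_\beta r(\beta)$, which equals $|M|$.
\end{proof}

\subsubsection{Back tracking}

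\begin{lem}\label{lem:back}
If $R$ contains an uncovered row node, then following parents from this node gives an augmenting path in reverse order.
\end{lem}

\begin{proof}
A parent enters $R$ before its child, so we pass through distinct nodes and end at an uncovered column node. The parent of a column node is its mate. A row node is joined to its parent by a pivot, except for a node $\alpha^2$ added in (C2). If this node is on the path, then $\alpha^1$ is not, because the two have the same parent $y$.

It remains to check that $y\alpha^2$ is still latent. The lines at $\alpha$ and at the vertex of $y$ have not changed since (C2). So we need only consider the pivot of $M$ at $\alpha^1$, if there is one. Let it be $\alpha^1\delta^j$ at the time of (C2), when it is free at $\alpha$. If $j=1$, then $\delta^1$ is in $R$ or is an unblocked candidate. Hence $\delta$ is not fresh in any later Step~3, and $L_\delta$ does not change. If $j=2$, then freeness implies that $\alpha\delta$ has rank $1$, and Lemma~\ref{lem:free}(3) applies. In both cases the pivot stays free at $\alpha$ with the same null line.
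\end{proof}

\subsubsection{Running time}

There are at most $2(\mu+\nu)$ iterations, and each is easily done in $O(\mu\nu)$ time. This already gives $O((\mu\nu)^2)$ time for the whole algorithm, which is within the bound of~\cite{HI}. The bound in Theorem~\ref{thm:search} needs one more observation.

\begin{lem}\label{lem:once}
The labeling procedure changes each line $L_\gamma$ at most once.
\end{lem}

\begin{proof}
It suffices to show that a vertex whose line changes in Step~3 is not fresh at the next Step~3. Let $\gamma_0$ be the vertex of the chosen candidate. It ceases to be fresh at once. In (B), the arrow $\delta\to\gamma_0$ and Lemma~\ref{lem:blocked}(1) give the claim.

In (A) and (C), let $\gamma_0\to\dots\to\gamma_k$ be the path of Lemma~\ref{lem:release}. Swapping both $\gamma_{t+1}$ and $\gamma_t$ turns $\gamma_t^1\gamma_{t+1}^2$ into $\gamma_t^2\gamma_{t+1}^1$. The edge has rank $2$, so it is aligned by~\eqref{eq:forms}, and we get the reversed arrow $\gamma_{t+1}\to\gamma_t$. In (A) and (C1), all arrows of the path are reversed, and Lemma~\ref{lem:blocked}(1) gives the claim. In (C2) with $k\ge1$, all but the first are reversed. There the early node $\gamma_1^1$ is the mate of $\gamma_0^1\in R$, so it is reached before the next Step~3, and we conclude in the same way.
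\end{proof}

Keep the blocked and the unblocked candidates in two lists. The lists need updating only when a node of some vertex $\gamma$ enters $R$ or when $L_\gamma$ changes, and one scan of the edges at $\gamma$ does this. Each vertex is scanned at most three times. Following arrows takes constant time per swap. The procedure therefore runs in $O(\mu\nu)$ time. Together with Lemmas~\ref{lem:witness} and~\ref{lem:back}, this proves Theorem~\ref{thm:search}.

\section{Augmentation}\label{sec:augmentation}

We prove Theorem~\ref{thm:augment} in two steps. Each takes $O(\mu+\nu)$ time.

\begin{lem}\label{lem:exchange}
An augmenting path for $(L,M)$ yields a matching of size $|M|+1$.
\end{lem}

\begin{proof}
Let
\[
M^*:=\bigl(M\setminus\{z_{t-1}y_t\mid 1\le t\le m\}\bigr)\cup\{y_tz_t\mid 0\le t\le m\}.
\]
It consists of $|M|+1$ disjoint pairs, each of which is a pivot or a latent pivot. For every latent pivot $y\alpha^2$ in $M^*$, set $L_\alpha\leftarrow K$, where $K$ is the line in its definition. By Lemma~\ref{lem:free}(2), $y\alpha^2$ becomes a pivot. Since $\alpha^1$ is not on the path, the only other possible member of $M^*$ at $\alpha$ is the pivot of $M$ at $\alpha^1$. It is free at $\alpha$ with a null line other than $K$, so it remains a pivot by the same lemma. These changes do not interfere with each other, because every pair has only one row node.
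\end{proof}

\begin{lem}\label{lem:reduce}
Every matching can be turned into a reduced matching of the same size.
\end{lem}

\begin{proof}
Suppose that the support has a cycle in which one alternate class consists of rank-$2$ edges. Remove the pivots of this cycle from $M$. All nodes at its vertices are now uncovered. For each edge $\alpha\beta$ of that class, set $L_\beta\leftarrow(L_\alpha)^{\perp_{\beta\alpha}}$. This aligns the edge, and we add both of its pivots to $M$. The size and the other components are unchanged. Do this for every such cycle.
\end{proof}

This completes the proofs of Theorems~\ref{thm:augment} and~\ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

\paragraph{Bit-complexity.}
Let $\F=\Q$. Multiplying a block by a nonzero constant does not affect the run of the algorithm. So we may assume that all entries are integers of absolute value at most $C\ge1$. Store each line as an integer vector that spans it. Every line that we compute is a coordinate line, the kernel of a rank-$1$ block, or $Z^{\perp_{\gamma\delta}}$ for an earlier line $Z$. In the last case, if $z$ spans $Z$ and $A_{\gamma\delta}z=(p,q)^\top$, then $(q,-p)^\top$ spans the new line. The largest absolute value of a coordinate thus grows by a factor of at most $2C$. Each search and each augmentation computes $O(\mu+\nu)$ lines, so $O(\mu\nu)$ lines are computed in total. Hence all numbers have $O(\mu\nu\log(2C))$ bits, and no division is needed.

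\paragraph{A minimax formula.}
By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:lower}, every matching has size at most $\rank A$. The algorithm ends with a matching and an optimality witness for it. Therefore
\[
\max_L\,(\text{matching number of }G_L)=\rank A
=\min\Bigl\{2\mu+2\nu-\sum_\alpha\dim X_\alpha-\sum_\beta\dim Y_\beta\Bigr\},
\]
where $X_\alpha$ and $Y_\beta$ range over the subspaces in Lemma~\ref{lem:upper}. The second equality is the theorem of Iwata and Murota~\cite{IM}.

\paragraph{On larger blocks.}
Pivots can be defined from complete flags for blocks of any size, but (P1) then fails. For example, a $3\times2$ block can have pivots at $(1,2)$ and $(3,1)$. Some obstruction is unavoidable, since the second equality above can fail when $3\times2$ blocks are allowed~\cite{IM}.

\begin{thebibliography}{99}

\bibitem{Edmonds}
J.~Edmonds.
Systems of distinct representatives and linear algebra.
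\emph{J. Res. Nat. Bur. Standards}, 71B:241--245, 1967.

\bibitem{FR}
M.~Fortin and C.~Reutenauer.
Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank.
\emph{S\'em. Lothar. Combin.}, 52:B52f, 2004.

\bibitem{GGOW}
A.~Garg, L.~Gurvits, R.~Oliveira, and A.~Wigderson.
Operator scaling: theory and applications.
\emph{Found. Comput. Math.}, 20:223--290, 2020.

\bibitem{HH}
M.~Hamada and H.~Hirai.
Computing the nc-rank via discrete convex optimization on CAT(0) spaces.
\emph{SIAM J. Appl. Algebra Geom.}, 5:455--478, 2021.

\bibitem{Hirai}
H.~Hirai.
Computing DM-decomposition of a partitioned matrix with rank-1 blocks.
\emph{Linear Algebra Appl.}, 547:105--123, 2018. arXiv:1609.01934.

\bibitem{HI}
H.~Hirai and Y.~Iwamasa.
A combinatorial algorithm for computing the rank of a generic partitioned matrix with $2\times2$ submatrices.
\emph{Math. Program.}, 195:1--37, 2022. arXiv:2004.10443.

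\bibitem{IKQS}
G.~Ivanyos, M.~Karpinski, Y.~Qiao, and M.~Santha.
Generalized Wong sequences and their applications to Edmonds' problems.
\emph{J. Comput. System Sci.}, 81:1373--1386, 2015.

\bibitem{IQS}
G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam.
Constructive non-commutative rank computation is in deterministic polynomial time.
\emph{Comput. Complexity}, 27:561--593, 2018.

\bibitem{I24}
Y.~Iwamasa.
A combinatorial algorithm for computing the entire sequence of the maximum degree of minors of a generic partitioned polynomial matrix with $2\times2$ submatrices.
\emph{Math. Program.}, 204:27--79, 2024. arXiv:2104.14841.

\bibitem{I26}
Y.~Iwamasa.
Blow-up size for the noncommutative rank of linear symbolic matrices with low-rank coefficients.
arXiv:2611.31963, 2026.

\bibitem{IM}
S.~Iwata and K.~Murota.
A minimax theorem and a Dulmage--Mendelsohn type decomposition for a class of generic partitioned matrices.
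\emph{SIAM J. Matrix Anal. Appl.}, 16:719--734, 1995.

\bibitem{Meshulam}
R.~Meshulam.
On the maximal rank in a subspace of matrices.
\emph{Quart. J. Math. Oxford}, 36:225--229, 1985.

\bibitem{Murota}
K.~Murota.
Computing the degree of determinants via combinatorial relaxation.
\emph{SIAM J. Comput.}, 24:765--796, 1995.

\end{thebibliography}

\end{document}
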